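\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Dynamic alpha-invariants of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$. Varieties are normal and
projective, except for bases and total spaces of families.}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of dimension $n$, and let $D\in|-K_X|$ be
smooth. We prove that one finite subset of $|-mK_X|$, where $m$ depends
only on $n$, computes Tian's invariant $\alpha(X,(1-\beta)D)$ for all
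$\beta\in(0,1]$. The function $\beta\alpha(X,(1-\beta)D)$ is piecewise
linear, and only finitely many such functions occur in each dimension.
We also prove a finiteness theorem for arbitrary log Fano pairs with
$\alpha\leqslant 1$, and show that it fails without this bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $(X,\Delta)$ be a Kawamata log terminal (klt) pair, where $\Delta$ is
an effective $\R$-divisor. The $\alpha$-invariant of a big $\R$-Cartier
divisor $L$ on $X$ is the number
$$
\alpha(X,\Delta;L)=\inf\Big\{\lct(X,\Delta;B)\ \Big\vert\
B\geqslant 0\ \text{and}\ B\sim_{\R}L\Big\}.
$$
If $-(K_X+\Delta)$ is ample, then $(X,\Delta)$ is called log Fano, $X$ is
said to be of Fano type, and we write
$\alpha(X,\Delta)=\alpha(X,\Delta;-K_X-\Delta)$.

\begin{remark}
\label{remark:valuative}
For a prime divisor $E$ over $X$, let $A_{X,\Delta}(E)$ be its log
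discrepancy, and let $\tau_L(E)$ be the supremum of $\ord_E(B)$ over all
effective $B\sim_\R L$. Then $\alpha=\alpha(X,\Delta;L)$ is the infimum of
the ratios $A_{X,\Delta}(E)/\tau_L(E)$. We say that an effective
$B\sim_\R L$ \emph{computes} $\alpha$ if $\lct(X,\Delta;B)=\alpha$. In this
case, every log canonical (lc) place $E$ of $(X,\Delta+\alpha B)$ satisfies
$\ord_E(B)=\tau_L(E)$ and $\alpha=A_{X,\Delta}(E)/\tau_L(E)$.
\end{remark}

Let $X$ be a Fano manifold of dimension $n$, and let $D\in|-K_X|$ be
smooth. By \cite{T87} and \cite{JMR}, the inequality
$\alpha(X,(1-\beta)D)>\frac{n}{n+1}$ yields a K\"ahler--Einstein metric with
cone angle $2\pi\beta$ along $D$. So one wants to understand
$\alpha(X,(1-\beta)D)$ as a function of $\beta$. For surfaces, Cheltsov and
Martinez-Garcia proved

\begin{theorem}[{\cite{CMG}}]
\label{theorem:CMG}
If $S$ is a smooth del Pezzo surface and $C\in|-K_S|$ is smooth, then for
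each $\beta\in(0,1]$ the number $\alpha(S,(1-\beta)C)$ is computed by
$\beta B$ for some $B\in|-K_S|$. Here either $B=C$, or the components of $B$
are rational curves of anticanonical degree at most $3$.
\end{theorem}

Their case by case analysis gives a finite list of functions, each a
minimum of at most three functions $\frac{a+b\beta}{c\beta}$. The optimal
cone angles on these surfaces were later found by Jeong and Park \cite{JP},
using $\delta$-invariants. In higher dimensions, one has
$\alpha(X,(1-\beta)D)=1$ for small $\beta$ (see \cite{Berman,OS,CR}). For a
\emph{fixed} boundary, Birkar and Blum, Liu and Xu proved, respectively, the
two assertions of

\begin{theorem}[{\cite[Theorem~1.7]{Bir21}, \cite[Theorem~1.1]{BLX}}]
\label{theorem:Birkar}
If $(X,\Delta)$ is log Fano and $\alpha(X,\Delta)\leqslant 1$, then some
divisor computes $\alpha(X,\Delta)$. The function $\min\{1,\alpha\}$ is
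constructible in $\Q$-Gorenstein families of log Fano pairs.
\end{theorem}

This treats one value of $\beta$ at a time. It leaves open whether the
computing divisor can change infinitely often as $\beta$ varies. We show
that finitely many divisors suffice, which extends
Theorem~\ref{theorem:CMG} to all dimensions and to singular pairs.

\begin{theorem}
\label{theorem:main}
For every $n\geqslant 2$ and $\epsilon>0$, there is a positive integer $m$
with the following property. Let $X$ be an $\epsilon$-lc Fano variety of
dimension $n$, and let $D\in|-K_X|$ be such that $(X,D)$ is lc. Then there
are $r\leqslant m$ divisors $B_1,\ldots,B_r\in|-mK_X|$, all of whose
components are uniruled, such that
$$
\alpha\big(X,(1-\beta)D\big)=\min\Big\{\lct\big(X,(1-\beta)D;\beta B\big)\
\Big\vert\ B\in\big\{D,\tfrac1mB_1,\ldots,\tfrac1mB_r\big\}\Big\}
$$
for all $\beta\in(0,1]$. Moreover, there are integers
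$0\leqslant a_j,b_j\leqslant m$ and $1\leqslant c_j\leqslant m$ such that, for
all $\beta\in(0,1]$,
$$
\alpha\big(X,(1-\beta)D\big)=
\min\Big\{1,\frac{a_1+b_1\beta}{c_1\beta},\ldots,
\frac{a_r+b_r\beta}{c_r\beta}\Big\}.
$$
\end{theorem}

If $(X,D)$ is purely log terminal, then $X$ is canonical, because $K_X+D$ is
Cartier. Then we can take $\epsilon=1$, which gives

\begin{corollary}
\label{corollary:plt}
Consider all Fano varieties $X$ of dimension $n\geqslant 2$ and all
$D\in|-K_X|$ such that $(X,D)$ is purely log terminal. They give only
finitely many functions $\beta\alpha(X,(1-\beta)D)$ on $(0,1]$. Each of them
is concave and piecewise linear, with finitely many rational break points.
\end{corollary}

We deduce Theorem~\ref{theorem:main} from a result in which both the boundary
and the polarization vary, and neither has to be proportional to $K_X$.

\begin{theorem}
\label{theorem:general}
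Let $X$ be a variety of Fano type, and let $D_1,\ldots,D_k$ be prime divisors
on it. Then there are a reduced divisor $Z$ on $X$ and prime divisors
$E_1,\ldots,E_r$ over $X$ with the following property. Let
$\Delta=\sum c_iD_i\geqslant 0$ be such that $(X,\Delta)$ is klt, let $L$ be a
big $\R$-Cartier divisor, and put $\alpha=\alpha(X,\Delta;L)$. If
$-(K_X+\Delta)-\alpha L$ is nef, then $\alpha$ is computed by a divisor $B$
supported on $Z$, and some $E_j$ is an lc place of $(X,\Delta+\alpha B)$.
\end{theorem}

For a log Fano pair and $L=-(K_X+\Delta)$, the hypothesis means that
$\alpha(X,\Delta)\leqslant 1$. This is the whole range of Birkar's theorem.

\begin{corollary}
\label{corollary:formula}
For $X$ and $D_1,\ldots,D_k$ as above, there are finitely many affine
functions $a_j$ and $t_{jl}$ on $\R^k$, with rational coefficients, such that
$$
\min\Big\{1,\alpha\Big(X,\sum c_iD_i\Big)\Big\}=
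\min\Big\{1,\ \min_j\max_l\frac{a_j(c)}{t_{jl}(c)}\Big\}
$$
whenever $(X,\sum c_iD_i)$ is log Fano.
\end{corollary}

\begin{corollary}
\label{corollary:asymptotic}
Let $D\ne0$ be a reduced divisor such that $(X,(1-\beta)D)$ is log Fano for
$0<\beta\ll1$. Then there are integers $a,b,c,d$ such that
$\alpha(X,(1-\beta)D)=\frac{a+b\beta}{c+d\beta}$ for $0<\beta\ll 1$. In
particular, its limit as $\beta\to0$ exists and is rational.
\end{corollary}

For a smooth irreducible curve on a smooth surface, this limit was computed
in \cite{CR}.

In Section~\ref{section:examples}, we disprove three stronger statements. In
Theorem~\ref{theorem:main}, the number $m$ must depend on $\epsilon$, and
divisors in $|-K_X|$ do not suffice even if $X$ and $D$ are smooth. For log
Fano pairs without the bound $\alpha\leqslant1$,
Theorem~\ref{theorem:general} fails already on $\PP^1\times\PP^1$. Our
proof gives no explicit value of $m$, so Theorem~\ref{theorem:CMG} remains
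more precise for smooth surfaces.

The main new step is Theorem~\ref{theorem:finite} in
Section~\ref{section:local}. It relies on the ascending chain condition (ACC)
for $\R$-complementary thresholds \cite{HLS}. Its closest predecessor is the
ACC for log canonical threshold polytopes of Han, Li and Qi \cite{HLQ}, whose
proof also reduces to Calabi--Yau pairs with linearly varying coefficients.
Finiteness results of a similar kind are known for walls of K-semistability
(see \cite{ADL}). The results stated above are proved in
Section~\ref{section:proof}, up to a deformation lemma. We prove that lemma
in Section~\ref{section:deformation} by the method of \cite{BLX}.

\section{Explicit examples}
\label{section:examples}

\subsection{Weighted projective planes}
Let $X=\PP(1,1,d)$, and let $D$ be its toric boundary. Since $-K_X$ is
linearly equivalent to $d+2$ times a ruling, we have
$\alpha(X,0)\leqslant\frac{1}{d+2}$. The last formula in
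Theorem~\ref{theorem:main} gives $\alpha(X,0)\geqslant\frac1m$. Hence $m$
cannot be independent of $\epsilon$.

\subsection{Blow up of $\PP^8$}
Identify $\PP^8$ with the space of $3\times3$ matrices, and let $X$ be its
blow up along the locus of matrices of rank one. Let $E$ be the exceptional
divisor, and let $H$ be the pull back of a hyperplane. Then $X$ is the graph
of the adjugate map in $\PP^8\times\PP^8$, and $-K_X\sim 3H+3(2H-E)$ is very
ample. Let $D\in|-K_X|$ be smooth. We claim that no divisor $\beta B$ with
$B\in|-K_X|$ computes $\alpha(X,(1-\beta)D)$ if $\beta>\frac89$.

The three leading principal minors define prime divisors $H_1\sim H$,
$H_2\sim2H-E$ and $H_3\sim3H-2E$. Since
$-K_X\sim_\Q\frac92H_1+\frac32H_3$, we have
$\alpha(X,(1-\beta)D)\leqslant\frac{2}{9\beta}<\frac14$. As $(X,D)$ is lc, it
is enough, by convexity, to show that $(X,\frac14B)$ is lc for all
$B\in|-K_X|$.

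We use the standard reduction by Borel's fixed point theorem. Let lower
triangular matrices act on the left, and upper triangular ones on the right.
Since failure of log canonicity is a closed condition, we may assume that $B$
is invariant. The complement of the open orbit is
$E\cup H_1\cup H_2\cup H_3$. Hence $B=b_0E+b_1H_1+b_2H_2+b_3H_3$, where
$$
b_1+2b_2+3b_3=9,\qquad b_2+2b_3=3+b_0.
$$
These equations give $b_1+\frac32b_0\leqslant\frac92$ and
$b_2,b_3\leqslant\frac92$. The $b_i$ are integers, so all of them are at most
$4$.

It remains to check that $(X,E+H_1+H_2+H_3)$ is lc, and it suffices to do
this at the unique fixed point. This point is the origin of the chart
$$
\begin{pmatrix}1&a&b\\0&1&c\\0&0&1\end{pmatrix}
\begin{pmatrix}st&0&0\\0&t&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\a'&1&0\\b'&c'&1\end{pmatrix},
$$
where the divisor has the equation
$$
st\big(st+taa'+bb'\big)\big(st+scc'+(b-ac)(b'-a'c')\big)=0.
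$$
Give weight $1$ to $a,a',c,c'$, weight $3$ to $b,b'$, and weight $5$ to
$s,t$. The term of lowest weight is the product of all eight coordinates. So
the pair is lc by semicontinuity.

\subsection{Smooth quadric surface}
Let $S=\PP^1\times\PP^1$, and write $\deg B=-K_S\cdot B$. Embed an elliptic
curve $C_1$ in $S$ by two line bundles of degree two whose difference is not
torsion. Choose $P\in C_1$ with $-K_S|_{C_1}\sim8P$. Since
$H^1(S,\mathcal{O}_S)=0$, there is a curve $C_2\in|-K_S|$ with
$C_2|_{C_1}=8P$. Moving it in the pencil that it spans with $C_1$, we may
assume that $C_2$ is smooth. For $a,b\in[0,1]$, the pair $(S,aC_1+bC_2)$ is lc
if and only if $a+b\leqslant\frac98$. Put $\Delta_0=\frac12(C_1+C_2)$. Then
$(S,\Delta_0)$ is klt.

\begin{lemma}
\label{lemma:quadric}
Let $B$ be an effective $\R$-divisor whose class is not proportional to
$K_S$. Then $(S,\Delta_0+B/\deg B)$ is klt.
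\end{lemma}

\begin{proof}
Let $R$ be an irreducible curve of bidegree $(a,b)$, and put $R'=R/\deg R$.
By convexity, it suffices to show that $(S,\Delta_0+R')$ is lc, and is klt if
$a\ne b$. This is clear if $R$ is $C_1$ or $C_2$. Otherwise $C_i\cdot R'=1$,
and all multiplicities of $R'$ are at most $\frac12$. So $(S,C_i+R')$ is klt
outside $C_i$, and it is lc by inversion of adjunction. Averaging over $i$, we
see that $(S,\Delta_0+R')$ is lc, and is klt outside $P$.

If it is not klt, then $P$ is an lc centre of $(S,C_1+R')$. Then
$R|_{C_1}=2(a+b)P$, again by inversion of adjunction. This gives
$\mathcal{O}_{C_1}(4a,4b)\cong\mathcal{O}_{C_1}(2a+2b,2a+2b)$, so that $a=b$.
\end{proof}

Let $F$ be a ruling. For $\beta\in(0,1)$ and $s\in[0,1]$, put
$\Delta_{\beta,s}=(1-\beta)\Delta_0+\beta sF$ and $L_s=-K_S-sF$. Then
$(S,\Delta_{\beta,s})$ is log Fano, and
$-(K_S+\Delta_{\beta,s})\sim_\R\beta L_s$.

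\begin{theorem}
\label{theorem:quadric}
There is no curve $Z\subset S$ such that every $\alpha(S,\Delta_{\beta,s})$ is
computed by a divisor supported on $Z$.
\end{theorem}

\begin{proof}
Suppose that $Z$ exists. The effective divisors $B\sim_\R L_s$ supported on
$Z$ form a compact polytope $\mathcal{B}_s$. Fix $s$, choose
$B_\beta\in\mathcal{B}_s$ that computes $\alpha(S,\Delta_{\beta,s};L_s)$, and
take a limit point as $\beta\to0$. For divisors with fixed support, log
canonical thresholds are continuous in the coefficients. So this limit
computes $\alpha(S,\Delta_0;L_s)$. Hence
$$
g(s):=\frac{1}{\alpha(S,\Delta_0;L_s)}=
\max_E\max_{B\in\mathcal{B}_s}\frac{\ord_E(B)}{A_{S,\Delta_0}(E)},
$$
where $E$ runs through finitely many curves on a log resolution of
$(S,Z+C_1+C_2)$. By linear programming, $g$ is piecewise affine with finitely
many pieces. Lemma~\ref{lemma:quadric} gives $g(s)<\deg L_s=8-2s$ for $s>0$.

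Now let $E$ be the exceptional curve of the weighted blow up of $P$ with
weights $(1,8)$ such that $\ord_E(C_1)=\ord_E(C_2)=8$. Then
$A_{S,\Delta_0}(E)=1$. Vanishing to order $u$ along $E$ imposes at most
$\frac{u^2}{16}+O(u)$ conditions. So Riemann--Roch gives
$\tau_{L_s}(E)\geqslant\sqrt{8L_s^2}$ for rational $s$. Thus
$$
\sqrt{64-32s}\leqslant g(s)<8-2s
$$
for rational $s\in(0,1]$. The two bounds are tangent at $s=0$, so $g$ is not
affine on any interval $(0,s_0)$. This is a contradiction.
\end{proof}

\section{Local properties of complements}
\label{section:local}

Let $Y$ be a $\Q$-factorial variety of Fano type. It is a Mori dream space by
\cite[Corollary~1.3.2]{BCHM}, and we use the following standard consequences
(see \cite{HK}). Numerical and $\R$-linear equivalence coincide on $Y$. The
nef cone is spanned by finitely many base point free divisors, and the
pseudoeffective cone by finitely many prime divisors. One can run a minimal
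model program (MMP) for any $\R$-divisor. It ends with a nef model or a Mori
fibre space, and there are only finitely many possible outputs in total. Being
of Fano type is preserved by the steps of an MMP, by small
$\Q$-factorializations, and by passing to general fibres of contractions.

A \emph{complement} of an effective $\R$-divisor $\Theta$ on a variety $Y$ is
an $\R$-divisor $\Gamma\geqslant\Theta$ such that $(Y,\Gamma)$ is lc and
$K_Y+\Gamma\sim_\R0$. A complement on $Y$ is a complement of $0$.

\begin{remark}
\label{remark:complements}
Let $Y$ be $\Q$-factorial and of Fano type.
\begin{enumerate}[(i)]
\item If $(Y,\Theta)$ is lc and $-(K_Y+\Theta)$ is nef, then $\Theta$ has a
complement, by Bertini's theorem.
\item A birational contraction maps complements to complements.
\item Let $Y\dashrightarrow Y'$ be a sequence of steps of a
$-(K_Y+\Theta)$-MMP, and let $\Theta'$ be the image of $\Theta$. By the
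negativity lemma, the crepant pull back of a complement of $\Theta'$ is a
complement of $\Theta$.
\end{enumerate}
\end{remark}

An \emph{extraction} of a prime divisor $E$ over $Y$ is a birational morphism
$Y'\to Y$ such that $Y'$ is $\Q$-factorial and of Fano type, $E$ is a divisor
on $Y'$, and no other prime divisor is exceptional.

\begin{lemma}
\label{lemma:extraction}
Let $Y$ be $\Q$-factorial and of Fano type, and let $\Gamma$ be a complement
on $Y$. If $A_{Y,\Gamma}(E)<1$, then $E$ has an extraction.
\end{lemma}

\begin{proof}
If $E\subset Y$, take the identity. Otherwise, choose a log Fano pair
$(Y,\Theta)$. For small $s>0$, the pair $(Y,(1-s)\Gamma+s\Theta)$ is log Fano,
and the log discrepancy of $E$ is still less than $1$. Extract $E$ by
\cite[Corollary~1.4.3]{BCHM}. The crepant pull back is a klt pair whose
anti-log canonical divisor is nef and big. So the new variety is of Fano type.
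\end{proof}

We need \cite[Theorems~1.1 and 1.5]{HMX14}. Suppose that the dimension is
bounded and all coefficients lie in a fixed set that satisfies the descending
chain condition (DCC). Then log canonical thresholds satisfy the ACC, and the
coefficients of numerically trivial lc pairs lie in a finite set. The next
lemma is a case of the ACC for $\R$-complementary thresholds \cite{HLS}. We
recall its proof.

\begin{lemma}
\label{lemma:gap}
For every $n$ and every DCC set $I\subset\R_{\geqslant0}$, there is
$\eta\in(0,1)$ with the following property. Let $Y$ be $\Q$-factorial, of Fano
type and of dimension at most $n$, and let $\Theta$ have coefficients in $I$.
If $(1-\eta)\Theta$ has a complement, then so does $\Theta$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(Y_j,\Theta_j)$ and numbers $t_j<1$ tending to $1$
such that $t_j\Theta_j$ has a complement and $\Theta_j$ has none. Run a
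$-(K_{Y_j}+\Theta_j)$-MMP, with output $(Y_j',\Theta_j')$. Then $t_j\Theta_j'$
has a complement. So $(Y_j',\Theta_j')$ is lc for $j\gg0$, by the ACC for
thresholds. By Remark~\ref{remark:complements}, the divisor
$-(K_{Y_j'}+\Theta_j')$ is not nef, and the output is a Mori fibre space.

On its general fibre $F_j$, the divisor $K_{Y'_j}+\Theta_j'$ is ample and
$-(K_{Y'_j}+t_j\Theta_j')$ is nef. Hence $\Theta_j'|_{F_j}$ has a non-zero
coefficient $\theta_j\in I$, and $K_{F_j}+s_j\Theta'_j|_{F_j}\equiv0$ for some
$s_j\in[t_j,1)$. After passing to a subsequence, $s_j$ strictly increases and
$\theta_j$ does not decrease. The coefficients of the lc pairs
$(F_j,s_j\Theta'_j|_{F_j})$ then lie in a DCC set and include the infinitely
many numbers $s_j\theta_j$, which is impossible.
\end{proof}

For the rest of this section, fix positive integers $n$ and $k$.

\begin{definition}
A \emph{marked variety} is a $\Q$-factorial variety $Y$ of Fano type, with
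$1\leqslant\dim Y\leqslant n$, together with effective integral divisors
$G_1,\ldots,G_k$, which may be zero. We put $G(x)=\sum x_iG_i$ and
\begin{align*}
P(Y)&=\big\{x\in\R^k_{\geqslant0}\ \big\vert\ G(x)\ \text{has a complement}\big\},\\
Q(Y)&=\big\{x\in\R^k_{\geqslant0}\ \big\vert\ -(K_Y+G(x))\ \text{is pseudoeffective}\big\}.
\end{align*}
We call $Y$ \emph{proportional} if $-(K_Y+G(x))\equiv\ell_Y(x)M$ for all $x$,
where $M$ is a nef and big divisor and $\ell_Y$ is an affine function.
\end{definition}

If $Y$ is proportional, then $P(Y)$ consists of the points
$x\in\R^k_{\geqslant0}$ such that $(Y,G(x))$ is lc and $\ell_Y(x)\geqslant0$.
The second part of the next lemma says that $P(Y)$ is a cone near a zero of
$\ell_Y$, in a neighbourhood that does not depend on $Y$.

\begin{lemma}
\label{lemma:cone}
For every $x\in\R^k_{\geqslant0}$, there is $\eta\in(0,1)$ such that the set
$$
U=\big\{y\in\R^k\ \big\vert\ y_i\geqslant(1-\eta)x_i\ \text{for all}\ i\big\}
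$$
has the following properties for every marked variety $Y$.
\begin{enumerate}[(i)]
\item If $P(Y)$ meets $U$, then $x\in P(Y)$.
\item Suppose that $Y$ is proportional, $\ell_Y(x)=0$ and $x,y\in P(Y)$. Put
$y(t)=x+t(y-x)$. If $t\geqslant0$ and $y(t)\in U$, then $y(t)\in P(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lemma:gap}, where $I$ is the set of non-negative
integral combinations of $1,x_1,\ldots,x_k$. Then (i) is immediate.

In (ii), we have $\ell_Y(y(u))=u\ell_Y(y)\geqslant0$ for all $u\geqslant0$. So
we only need to show that $(Y,G(y(t)))$ is lc. Suppose that it is not. Then
$t>1$. Let $b\in[1,t)$ be the largest number such that $(Y,G(y(b)))$ is lc. On
a log resolution of $(Y,\sum G_i)$, there is a prime divisor $E$ such that the
affine function $u\mapsto A_{Y,G(y(u))}(E)$ vanishes at $b$ and has negative
slope. In particular,
\begin{equation}
\label{equation:positive}
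A_{Y,G(x)}(E)>0.
\end{equation}

The divisor $G(y(b))$ has a complement $\Gamma$, and $E$ is an lc place of
$(Y,\Gamma)$. Let $\phi\colon Y'\to Y$ be an extraction of $E$. Let $\Theta$ be
the divisor on $Y'$ that has coefficient $1$ along $E$ and agrees with the
proper transform of $G(x)$ elsewhere. Its coefficients lie in $I$. Since $U$
is convex, it contains $y(b)$. So the crepant pull back of $\Gamma$ is a
complement of $(1-\eta)\Theta$. By Lemma~\ref{lemma:gap}, the divisor $\Theta$
has a complement $\Gamma'$.

We have $\phi_*\Gamma'\geqslant G(x)$. Both sides are numerically equivalent to
$-K_Y$, because $\ell_Y(x)=0$. Hence they are equal, and
$K_{Y'}+\Gamma'=\phi^*(K_Y+G(x))$. Thus $A_{Y,G(x)}(E)=0$, contrary to
\eqref{equation:positive}.
\end{proof}

\begin{lemma}
\label{lemma:fibres}
For every marked variety $Y$, there are finitely many proportional marked
varieties $F$ such that $P(Y)\subset P(F)$ for each of them, and every
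$x\in\R^k_{\geqslant0}\setminus Q(Y)$ satisfies $\ell_F(x)<0$ for one of them.
\end{lemma}

\begin{proof}
If $x\notin Q(Y)$, then a $-(K_Y+G(x))$-MMP ends with a Mori fibre space
$Y'\to V$, and only finitely many of these occur. Let $G_i'$ be the image of
$G_i$. Let $F$ be a small $\Q$-factorialization of a general fibre, marked by
the pull backs of the $G_i'$. Since $\rho(Y'/V)=1$, the variety $F$ is
proportional, and $\ell_F(x)<0$.

Let $y\in P(Y)$. Then $G'(y)$ has a complement, so that $(Y',G'(y))$ is lc and
$\ell_F(y)\geqslant0$. We choose the fibre general with respect to one log
resolution of $(Y',\sum G_i')$. Then the induced pair on $F$ is lc for all
such $y$ at once. Hence $y\in P(F)$.
\end{proof}

\begin{theorem}
\label{theorem:finite}
Every collection $\mathcal{Y}$ of marked varieties contains finitely many
members $Y_1,\ldots,Y_r$ such that
$$
P(Y)\cap[0,1]^k\subset Q(Y_1)\cup\cdots\cup Q(Y_r)
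\quad\text{for all}\ Y\in\mathcal{Y}.
$$
\end{theorem}

\begin{proof}
Call an infinite sequence $(F_j,x^j)$ \emph{bad} if each $F_j$ is a
proportional marked variety, the points $x^j\in P(F_j)$ form a bounded set,
and
$$
\ell_{F_i}(x^j)<0\quad\text{whenever}\ i<j.
$$
Every subsequence of a bad sequence is bad.

Suppose that the theorem fails. Then we can choose inductively
$Y_j\in\mathcal{Y}$ and $x^j\in P(Y_j)\cap[0,1]^k$ such that
$x^j\notin Q(Y_i)$ for $i<j$. One of the varieties $F$ that
Lemma~\ref{lemma:fibres} attaches to $Y_1$ satisfies $\ell_F(x^j)<0$ for
infinitely many $j$. Call it $F_1$, and discard the other indices $j>1$.
Repeating this with each remaining index in turn, we obtain a bad sequence.

Among all bad sequences, choose one whose points span an affine subspace
$\Lambda\subset\R^k$ of the smallest dimension. We may assume that $x^j$
converges to a point $x\in\Lambda$. Take $\eta$ and $U$ from
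Lemma~\ref{lemma:cone}. For $j\gg0$, we have $x^j\in U$, so that $x\in P(F_j)$
and $\ell_{F_j}(x)\geqslant0$. On the other hand,
$\ell_{F_j}(x)=\lim_i\ell_{F_j}(x^i)\leqslant0$. After discarding finitely many
terms, we therefore have $x\in P(F_j)$ and $\ell_{F_j}(x)=0$ for all $j$. Since
$\ell_{F_1}(x^j)<0$ for $j>1$, we may discard one more term and assume that
$x^j\ne x$ for all $j$.

Choose $\delta>0$ such that $\delta\leqslant\eta x_i$ whenever $x_i>0$, and put
$$
y^j=x+\delta\,\frac{x^j-x}{\|x^j-x\|_\infty}.
$$
Then $y^j\in U$, so that $y^j\in P(F_j)$ by Lemma~\ref{lemma:cone}(ii).
Moreover, $\ell_{F_i}(y^j)$ is a positive multiple of $\ell_{F_i}(x^j)$. Hence
the sequence $(F_j,y^j)$ is bad, and its points lie in $\Lambda$. Infinitely
many of them lie in one of the $2k$ hyperplanes $y_i=x_i\pm\delta$. This
hyperplane does not contain the point $x\in\Lambda$. So we get a bad sequence
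that spans a smaller affine subspace, which is a contradiction.
\end{proof}

\section{The proof}
\label{section:proof}

We first treat a fixed variety, and then let it vary.

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Passing to a small $\Q$-factorialization, we may assume that $X$ is
$\Q$-factorial. We may also assume that the $D_i$ are distinct. Let
$n=\dim X$, and let $H_0$ be an ample divisor. Choose non-zero base point free
Cartier divisors $H_1,\ldots,H_p$ that span the nef cone. Replacing them by
multiples, we may assume that
$H_i\cdot H_0^{n-1}\geqslant-K_X\cdot H_0^{n-1}$.

Let $\mathcal{Y}$ consist of all extractions $\phi\colon Y\to X$ of prime
divisors $E$ over $X$, marked by the $1+k+p$ divisors
$$
E,\quad D_1',\ldots,D_k',\quad\phi^*M_1,\ldots,\phi^*M_p.
$$
Here $M_i$ is any member of $|H_i|$, and $D_i'$ is the proper transform of
$D_i$, except that $D_i'=0$ if $D_i=E$. Let $Y_1,\ldots,Y_r$ be given by
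Theorem~\ref{theorem:finite}, and let $E_1,\ldots,E_r$ be the corresponding
divisors. On each $Y_j$, choose finitely many prime divisors, including $E_j$,
that span the pseudoeffective cone. Let $Z$ be a reduced divisor on $X$ that
contains all their images.

Now let $\Delta$, $L$ and $\alpha$ be as in the theorem. Write
$-(K_X+\Delta)-\alpha L\sim_\R\sum h_iH_i$ with $h_i\geqslant0$. Intersecting
with $H_0^{n-1}$, we get $h_i\leqslant1$. For $a\in[0,1)$, put
$$
x(a)=(1-a,c_1,\ldots,c_k,h_1,\ldots,h_p)\in[0,1]^{1+k+p}.
$$
On every member of $\mathcal{Y}$, whether or not $E$ is exceptional, we have
\begin{equation}
\label{equation:class}
-\big(K_Y+G(x(a))\big)\sim_\R\alpha\phi^*L-\big(A_{X,\Delta}(E)-a\big)E.
\end{equation}

The pairs $(X,\Delta+\alpha B)$ with $0\leqslant B\sim_\R L$ are lc. As in
Birkar's proof of Theorem~\ref{theorem:Birkar}, their log discrepancies are not
bounded away from zero. Indeed, fix a very ample divisor $H$ such that
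$H-\Delta-\alpha L$ and $H-L$ are ample, and fix $\epsilon>0$. By
\cite[Theorem~1.8]{Bir21}, there is $t>0$ such that $(X,\Theta+tB)$ is lc
whenever $(X,\Theta)$ is $\epsilon$-lc, $B$ is effective, and $H-\Theta$ and
$H-B$ are ample. If all our pairs were $\epsilon$-lc, we would get
$\alpha\geqslant\alpha+t$.

So we can choose $B$ and $E$ such that $a=A_{X,\Delta+\alpha B}(E)\in[0,1)$ is
as small as we wish. For general $M_i\in|H_i|$, the divisor
$\Gamma=\Delta+\alpha B+\sum h_iM_i$ is a complement on $X$, and
$A_{X,\Gamma}(E)=a$. By Lemma~\ref{lemma:extraction}, these data give a member
$Y$ of $\mathcal{Y}$. The crepant pull back of $\Gamma$ shows that
$x(a)\in P(Y)$. Hence $x(a)\in Q(Y_j)$ for some $j$, and
\eqref{equation:class} gives
$$
\alpha\tau_L(E_j)\geqslant A_{X,\Delta}(E_j)-a.
$$
There are only finitely many indices $j$, and $a$ is arbitrarily small. Thus
$\alpha\tau_L(E_j)\geqslant A_{X,\Delta}(E_j)$ for some $j$.

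The divisor $\phi^*L-\tau_L(E_j)E_j$ on $Y_j$ is pseudoeffective. So it is
$\R$-linearly equivalent to a non-negative combination of the chosen prime
divisors. This gives an effective $B\sim_\R L$ supported on $Z$ with
$\ord_{E_j}(B)=\tau_L(E_j)$. Then $A_{X,\Delta+\alpha B}(E_j)\leqslant0$. Since
$(X,\Delta+\alpha B)$ is lc, the divisor $E_j$ is its lc place, and $B$
computes $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corollary:formula} and \ref{corollary:asymptotic}]
Put $L=-(K_X+\Delta)$. By Theorem~\ref{theorem:general} and
Remark~\ref{remark:valuative}, the number $\min\{1,\alpha(X,\Delta)\}$ is the
minimum of $1$ and the ratios $A_{X,\Delta}(E_j)/\tau_L(E_j)$. The numerators
are rational affine functions of $c$. The pseudoeffective cone of $Y_j$ is cut
out by finitely many rational inequalities $\gamma\geqslant0$. So
$\tau_L(E_j)$ is the minimum of $\gamma(\phi^*L)/\gamma(E_j)$ over those
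$\gamma$ with $\gamma(E_j)>0$. This proves Corollary~\ref{corollary:formula}.

In Corollary~\ref{corollary:asymptotic}, the divisor $-(K_X+D)$ is nef, so it
is $\R$-linearly equivalent to some $M\geqslant0$. The divisor $M+\beta D$
shows that $\alpha(X,(1-\beta)D)\leqslant1$. It remains to apply
Corollary~\ref{corollary:formula}, since the order of finitely many rational
functions of $\beta$ is constant for $0<\beta\ll1$.
\end{proof}

The next lemma replaces the rationality of the curves in
Theorem~\ref{theorem:CMG}.

\begin{lemma}
\label{lemma:uniruled}
Let $(X,\Delta)$ be a log Fano pair of dimension $n\geqslant2$. If $B$ computes
$\alpha=\alpha(X,\Delta)$ and $\alpha<1$, then every component $R$ of $B$ is
uniruled.
\end{lemma}

\begin{proof}
Put $L=-(K_X+\Delta)$, and let $E$ be an lc place of $(X,\Delta+\alpha B)$.
Suppose that $R=E$. By adjunction, the canonical divisor of the normalization
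of $R$ plus an effective divisor is equivalent to the restriction of
$-(1-\alpha)L$. So the canonical divisor has negative degree on general
complete intersection curves, and $R$ is uniruled by \cite{MM}.

Suppose that $R\ne E$. Replace $X$ by a small $\Q$-factorialization. By
Remark~\ref{remark:complements}(i) and Lemma~\ref{lemma:extraction}, there is
an extraction $\phi\colon Y\to X$ of $E$. By Remark~\ref{remark:valuative}, the
divisor $\phi^*B-\tau_L(E)E$ is effective. It is not big, and it contains the
proper transform $R_Y$ of $R$. Hence $R_Y$ is not big.

Run an $R_Y$-MMP. Either some step contracts $R_Y$, or $R_Y$ becomes semiample
and defines a contraction onto a variety of smaller dimension. In both cases,
a birational model of $R$ is a union of positive-dimensional fibres of a
contraction of a variety of Fano type. Such fibres are rationally chain
connected by \cite{HM}. Thus $R$ is uniruled.
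\end{proof}

By a \emph{family} we mean a flat projective morphism $\mathcal{X}\to T$ onto a
smooth irreducible variety, with normal connected fibres $X_t$ and $\Q$-Cartier
$K_{\mathcal{X}}$, together with effective $\Q$-Cartier $\Q$-divisors
$\mathcal{D}_1,\ldots,\mathcal{D}_k$ whose supports contain no fibre. Their
restrictions to $X_t$ are denoted by $D_{i,t}$. We call a prime divisor over a
variety of Fano type \emph{complementary} if it is an lc place of some
complement.

\begin{lemma}
\label{lemma:deformation}
For every family, there is a dense open subset $T^\circ\subset T$ with the
following property. Let $t_0\in T^\circ$ be such that $X_{t_0}$ is of Fano
type, and let $E$ be a complementary divisor over $X_{t_0}$. Then there are
prime divisors $E_t$ over $X_t$, for all $t\in T^\circ$, such that
$E_{t_0}=E$ and the following assertions hold.
\begin{enumerate}[(i)]
\item The numbers $A_{X_t}(E_t)$ and $\ord_{E_t}(D_{i,t})$ do not depend on
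$t$.
\item Let $\mathcal{L}$ be an $\R$-Cartier divisor on $\mathcal{X}$, with
restrictions $L_t$. Then $\tau_{L_t}(E_t)$ is the same for all $t\in T^\circ$
such that $L_t$ is ample.
\item If all fibres are klt Fano varieties, then there is $m>0$ such that, for
all $t\in T^\circ$, some $B_t\in|-mK_{X_t}|$ satisfies
$\ord_{E_t}(B_t)=m\tau_{-K_{X_t}}(E_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof occupies Section~\ref{section:deformation}.
\end{proof}

\begin{corollary}
\label{corollary:constant}
For every $c\in\R^k_{\geqslant0}$, the number
$\min\{1,\alpha(X_t,\sum c_iD_{i,t})\}$ is the same for all $t\in T^\circ$ such
that $(X_t,\sum c_iD_{i,t})$ is log Fano.
\end{corollary}

\begin{proof}
Let $\alpha_t$ and $\alpha_{t'}$ be the invariants of two such fibres, and
suppose that $\alpha_t<1$. By Theorem~\ref{theorem:general} and
Remark~\ref{remark:complements}(i), the infimum in
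Remark~\ref{remark:valuative} is attained by a complementary divisor over
$X_t$. Then Lemma~\ref{lemma:deformation} gives
$\alpha_{t'}\leqslant\alpha_t$. By symmetry, $\alpha_{t'}=\alpha_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By \cite[Theorem~1.1]{Bir21}, the $\epsilon$-lc Fano varieties of dimension $n$
are bounded. So there is $l=l(n,\epsilon)$ such that $-lK_X$ is very ample and
of bounded degree, and $lD$ is a hyperplane section. Stratifying the
corresponding Hilbert schemes, we get finitely many families with $k=1$ whose
fibres are klt Fano varieties, and which contain all our pairs $(X,D)$ as
fibres. By Noetherian induction, it suffices to find one $m$ for those of our
pairs that lie over the set $T^\circ$ of one family.

Fix one such pair $(X_{t_0},D_{t_0})$, and apply
Theorem~\ref{theorem:general} to the components of $D_{t_0}$. Keep only those
divisors $E_1,\ldots,E_r$ that occur in its conclusion for some $\beta$ with
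$\alpha(X_{t_0},(1-\beta)D_{t_0})<1$. They are complementary. Put
$$
a_j=A_{X_{t_0},D_{t_0}}(E_j),\qquad b_j=\ord_{E_j}(D_{t_0}),\qquad
c_j=\tau_{-K_{X_{t_0}}}(E_j).
$$
These are non-negative rational numbers, and $c_j>0$.

Let $(X,D)$ be any of our pairs over $T^\circ$. Since $D$ is a non-zero
integral divisor and $(X,D)$ is lc, we have $\lct(X,(1-\beta)D;\beta D)=1$. In
particular, $\alpha(X,(1-\beta)D)\leqslant1$. So
Corollary~\ref{corollary:constant} gives
$$
\alpha\big(X,(1-\beta)D\big)=
\min\Big\{1,\frac{a_1+b_1\beta}{c_1\beta},\ldots,
\frac{a_r+b_r\beta}{c_r\beta}\Big\}
$$
for all $\beta\in(0,1]$. Apply Lemma~\ref{lemma:deformation} to each $E_j$. We
get an integer $m$, independent of $(X,D)$, and divisors $B_j\in|-mK_X|$ such
that
$$
\alpha\big(X,(1-\beta)D\big)\leqslant
\lct\Big(X,(1-\beta)D;\frac{\beta}{m}B_j\Big)\leqslant
\frac{a_j+b_j\beta}{c_j\beta}
$$
for all $\beta\in(0,1]$. This proves both formulas. By our choice of the
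$E_j$, for each $j$ there is $\beta$ such that these three numbers are equal
and less than $1$. So the components of $B_j$ are uniruled by
Lemma~\ref{lemma:uniruled}. Finally, clear the denominators in each triple
$(a_j,b_j,c_j)$, and replace $m$ and the $B_j$ by a large common multiple.
\end{proof}

\begin{remark}
The same proof applies to lc pairs $(X,D)$ with $qD\in|-qK_X|$ for a fixed
integer $q$. One replaces $\alpha$ by $\min\{1,\alpha\}$ and the threshold of
$\beta D$ by $1$. The number $m$ then also depends on $q$.
\end{remark}

\section{The proof of Lemma~\ref{lemma:deformation}}
\label{section:deformation}

We follow \cite{BLX}, but use complements of the zero divisor. This makes
$T^\circ$ independent of the coefficients of the boundary. Let $n$ be the
dimension of the fibres.

\begin{lemma}
\label{lemma:N}
There is $N=N(n)$ such that every complementary divisor $E$ over an
$n$-dimensional variety $X$ of Fano type is an lc place of a complement
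$\Gamma$ with $N\Gamma\in|-NK_X|$.
\end{lemma}

\begin{proof}
We may assume that $X$ is $\Q$-factorial. Let $Y\to X$ be an extraction of $E$.
The divisor $E\subset Y$ has a complement. So a $-(K_Y+E)$-MMP ends with an lc
pair $(Y',E')$ such that $-(K_{Y'}+E')$ is nef. By \cite[Theorem~1.7]{Bir19},
such a reduced boundary on a variety of Fano type has a complement $\Gamma'$
with $N(K_{Y'}+\Gamma')\sim0$, where $N$ depends only on $n$. Pull it back to
$Y$ by Remark~\ref{remark:complements}(iii), and push it forward to $X$.
\end{proof}

Replace $N$ by a multiple so that $NK_{\mathcal{X}}$ is Cartier. Shrink $T$ so
that the direct image of $\mathcal{O}(-NK_{\mathcal{X}/T})$ is locally free and
commutes with base change. The systems $|-NK_{X_t}|$ then form a projective
bundle $\PP\to T$. Let $\Gamma$ be $\frac1N$ times the universal divisor.

By Noetherian induction, $\PP$ is covered by the images of finitely many smooth
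irreducible varieties $V$ such that
$(\mathcal{X}_V,\Gamma+\sum\mathcal{D}_i)$ has a fibrewise log resolution
$g\colon\mathcal{W}\to\mathcal{X}_V$ (see \cite[\S2.2]{BLX}). This means that
$g$ is a log resolution, both globally and on each fibre, and that
$\mathcal{W}$ and all strata of the resulting simple normal crossing divisor
are smooth over $V$ with irreducible fibres. Choose a dense open subset
$T^\circ\subset T$ such that the image of each $V$ either contains $T^\circ$ or
is disjoint from it.

Let $t_0$ and $E$ be as in Lemma~\ref{lemma:deformation}. By
Lemma~\ref{lemma:N}, some $V$ contains a point $v_0$ over $t_0$ such that
$(X_{v_0},\Gamma_{v_0})$ is lc and $E$ is its lc place. The image of this $V$
contains $T^\circ$. Write
$$
K_{\mathcal{W}/V}+\Gamma^+=g^*\big(K_{\mathcal{X}_V/V}+\Gamma\big)+\Gamma^-,
$$
where $\Gamma^+$ and $\Gamma^-$ are effective and have no common components.
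This equality restricts to every fibre with the same coefficients. Hence all
pairs $(X_v,\Gamma_v)$ are lc, and each $\Gamma_v^-$ is exceptional over $X_v$.

We can reach $E$ from $W_{v_0}$ by blowing up its centre finitely many times
(see \cite[Lemma~2.45]{KM}). Since $E$ is an lc place, each centre is a stratum
of the coefficient one part of the boundary. Blow up the corresponding strata
of $\mathcal{W}$. Then $E$ is the fibre over $v_0$ of a component $\mathcal{E}$
of $\Gamma^+$ with coefficient $1$. For each $t\in T^\circ$, choose $v\in V$
over $t$, taking $v_0$ over $t_0$, and let $E_t$ be the fibre $E_v$ of
$\mathcal{E}$.

The numbers in assertion (i) are determined by the coefficients of
$\mathcal{E}$ in $K_{\mathcal{W}/V}-g^*K_{\mathcal{X}_V/V}$ and in
$g^*\mathcal{D}_i$. So they are constant.

To prove (ii), fix two points of $V$ over which $\mathcal{L}$ is ample. The
number $\tau_L(E_v)$ is concave in $L$, and hence continuous on the ample cone.
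So we may assume that $\mathcal{L}$ is a $\Q$-divisor. After scaling, we may
also assume that $\tau_{L_v}(E_v)<1$ at both points. The set $V'$ of points
over which $\mathcal{L}$ is ample is open in $V$, so it is connected.

Take a rational $u\in(0,1)$ and a point of $V'$. Over an affine neighbourhood
of this point, $g^*\mathcal{L}$ is semiample. Let $M\sim_\Q g^*\mathcal{L}$ be
a general effective divisor with small coefficients. Over a smaller
neighbourhood, $(\mathcal{W},\Gamma^+-u\mathcal{E}+M)$ is an lc pair with
relative simple normal crossings. By \cite[Theorem~1.8]{HMX13}, the volume of
the log canonical divisor is constant on the fibres of such a pair. Here
$$
K_{W_v}+\Gamma_v^+-uE_v+M_v\sim_\Q g^*L_v-uE_v+\Gamma_v^-.
$$
Since $\Gamma_v^-$ is effective and exceptional and does not contain $E_v$,
this volume equals $\mathrm{vol}(g^*L_v-uE_v)$. Thus the latter is constant on
$V'$. It is positive if and only if $u<\tau_{L_v}(E_v)$, which proves (ii).

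Finally, suppose that all fibres are klt Fano varieties. We have just shown
that $\tau=\tau_{-K_{X_v}}(E_v)$ is constant on $V$. Each $E_v$ is
complementary, so it has an extraction over a small $\Q$-factorialization of
$X_v$. The pseudoeffective cone of this extraction is spanned by finitely many
prime divisors. Hence $\tau$ is rational, and each $v$ lies in one of the sets
$$
V_m=\Big\{v\in V\ \Big\vert\
H^0\big(W_v,\mathcal{O}(-mg^*K_{X_v}-m\tau E_v)\big)\ne0\Big\},
$$
where $m$ is a positive multiple of $N$ such that $m\tau$ is an integer. These
sets are closed by semicontinuity. Since $\mathbb{C}$ is uncountable and $V$ is
irreducible, we have $V=V_m$ for some $m$. This proves (iii), and finishes the
proof of Lemma~\ref{lemma:deformation}.

\end{document}
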